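# The cyclotomic level of conical zeta values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express every conical zeta value through cyclotomic multiple zeta values of explicit level, with bounds on weight and depth. In particular, totally unimodular matrices give ordinary multiple zeta values. We also prove Dupont's conjecture on the mixed Tate motives underlying these sums.

## 1. Introduction

### Previous results

Let $C\subset\mathbb R^n_{\ge0}$ be a relatively open rational cone and $s\in\mathbb Z^n_{\ge0}$. Let $A$ be an $r\times n$ matrix of nonnegative integers with nonzero rows $l_1,\dots,l_r$, viewed as linear forms. Rows may repeat. When they converge, the sums

$$\zeta(C;s)=\sum_{x\in C\cap\mathbb Z^n}\frac1{x_1^{s_1}\cdots x_n^{s_n}},\qquad \zeta(A)=\sum_{x\in\mathbb Z_{>0}^n}\frac1{l_1(x)\cdots l_r(x)}$$

are called *conical* and *Shintani zeta values*. Coordinates vanishing on $C$ are omitted. Guo, Paycha and Zhang [GPZ] proved double subdivision relations for these numbers and showed that the two families have the same $\mathbb Q$-span.

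The *multiple zeta values (MZVs) of level $M$* are

$$\zeta(s;z)=\sum_{m_1>\dots>m_d>0}\ \prod_{k=1}^d\frac{z_k^{m_k}}{m_k^{s_k}},\qquad s_k\ge1,\quad z_k\in\mu_M,\quad (s_1,z_1)\ne(1,1).$$

The weight is $\sum s_k$ and the depth is $d$. We include the empty value $1$.

The best general result on conical zeta values is due to Terasoma [Te]: each is a $\mathbb Q^{\rm ab}$-linear combination of MZVs of some unspecified level. Let $\Delta$ be the least common multiple of the nonzero minors of $A$. Zerbini [Ze2, Conjectures 1–3] records three conjectural refinements, the first attributed to Dupont.

* **(C1)** $\zeta(A)$ is a period of a mixed Tate motive over $\mathbb Z[\mu_\Delta,1/\Delta]$.
* **(C2)** $\zeta(A)$ is a linear combination of MZVs of level $\Delta$.
* **(C3)** If $A$ is totally unimodular, then $\zeta(A)$ is a rational combination of MZVs of level $1$.

Conjecture (C3) was known for $0/1$ matrices with consecutive ones in each column [Ze1, Lemma 1], by a theorem of Brown [Br]. Cones attached to rooted forests were studied in [CP]. To my knowledge all three conjectures were open in general.

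### New results

For any integer matrix $A$, let $N=N(A)$ be the least positive integer such that $NB^{-1}$ is integral for every nonsingular square submatrix $B$ (compare [AK]). Then $N$ divides $\Delta$ and has the same prime factors. In particular $N=1$ exactly when $A$ is totally unimodular.

Let $\mathcal L$ be the list of forms $x_1,\dots,x_n,l_1,\dots,l_r$. A *cell* is a nonempty subset of $\mathbb R^n$ obtained by prescribing the sign ($+$, $0$ or $-$) of every form in $\mathcal L$.

Let $\mathcal Z_M(w,d)$ be the $\mathbb Q$-span of the MZVs of level $M$, weight $w$ and depth at most $d$. Let $\mathcal Z^{\le}_M(w,d)$ be the $\mathbb Q(\mu_M)$-span of those of weight at most $w$ and depth at most $d$. By the stuffle product, the indices $(w,d)$ add under multiplication in both families.

**Theorem A.** *Let $A$ be an integer matrix, and let $C\subset\mathbb R^n_{\ge0}$ be a union of cells of dimension at most $d$. Let*

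$$R=p\Big/\prod_{l\in\mathcal L}l^{s_l},\qquad p\in\mathbb Q[x_1,\dots,x_n],\quad s_l\in\mathbb Z_{\ge0},\quad w=\sum s_l,$$

*where the denominator has no zero on $C$. Let $\chi:\mathbb Z^n\to\mu_q$ be a character. Put*

$$M=qN\ \text{ if $N$ is odd},\qquad M=qN^2\ \text{ if $N$ is even}.$$

*Suppose that $Z=\sum_{x\in C\cap\mathbb Z^n}\chi(x)R(x)$ converges absolutely. Then:*

1. *$Z\in\mathcal Z_M^{\le}(w,d)$.*
2. *If $p$ is constant and the forms with $s_l>0$ span $(\mathbb R^n)^*$, then $Z\in\mathcal Z_M(w,d)$.*

This covers $\zeta(A)$. It also covers $\zeta(C;s)$, on taking the defining forms of $C$ as the rows of $A$. Part 2 needs a spanning hypothesis, as the weight drop in $\sum_{x,y>0}(x+y)^{-3}=\zeta(2)-\zeta(3)$ illustrates.

**Theorem B.** *Every convergent Shintani zeta value $\zeta(A)$ is a period of a mixed Tate motive over $\mathbb Z[\mu_N,1/N]$ with weights in $[0,2r]$.*

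**Corollary C.** *Conjectures (C1) and (C3) are true. Conjecture (C2) is true, already at level $N$, whenever $\Delta$ is odd or a power of $2$. Level $N^2$ suffices for every $A$.*

When $\Delta$ is even and has an odd prime factor, I obtain (C2) only if $N^2\mid\Delta$. The remaining cases of (C2) are not settled here. Section 6 gives applications to root systems and to polylogarithms at rational arguments.

The proof of Theorem A is elementary. It uses the two operations of [GPZ], cutting cones and taking partial fractions, but allows signs and divergent intermediate terms. The normal form in Section 2 is a pointwise analogue, with control of denominators, of the theorem of Charlton, Radchenko and Rudenko that Steinberg polylogarithms generate $\mathrm{St}\otimes\mathrm{St}$ [CRR]. The proof of Theorem B applies the method of Goncharov and Manin [GM] to a compactification of the kind built by De Concini and Gaiffi [DCG].

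## 2. A normal form

**Lemma 1.** *$N$ is the least positive integer with the following property: if $n$ linearly independent forms of $\mathcal L$ take integer values at $y\in\mathbb R^n$, then $Ny\in\mathbb Z^n$.*

*Proof.* Such a family consists of the $l_i$ with $i\in I$ and the $x_j$ with $j\notin J$, where $B=A_{IJ}$ is square and nonsingular. The condition on $y$ says that $y_j\in\mathbb Z$ for $j\notin J$ and that $By_J$ is integral. ∎

A *flat* is an intersection of kernels of forms in $\mathcal L$.

Consider linearly independent rational vectors $v_{b,k}$, with $1\le b\le n$ and $1\le k\le d_b$, such that

$$x_1(v_{b,k})=\dots=x_{b-1}(v_{b,k})=0,\qquad x_b(v_{b,k})=1.$$

The vectors with first index $b$ form *block $b$*, which may be empty. For $x=\sum\lambda_{b,k}v_{b,k}$ put $t_{b,k}(x)=\sum_{j\ge k}\lambda_{b,j}$. The relatively open cone generated by the vectors is

$$K=\{t_{b,1}>\dots>t_{b,d_b}>0\text{ for all }b\}.$$

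A *Chen term* is a function equal to $\prod t_{b,k}^{-s_{b,k}}$ on such a cone $K$ and to zero elsewhere, with $s_{b,k}\in\mathbb Z$. Write $s^+=\max(s,0)$.

**Proposition 2.** *Let $X$ be a flat, and let $I\subset\mathcal L$ restrict to a spanning set of $X^*$. Let $\sigma\subset X\cap\mathbb R^n_{\ge0}$ be a cell. Let $R=p/\prod_{a\in I}a^{s_a}$ have a denominator of degree $w$ with no zero on $\sigma$. Then $\mathbf 1_\sigma R$ is a finite rational combination of Chen terms with $K\subset X$, each satisfying:*

* *(a) $Nv_{b,k}\in\mathbb Z^n$.*
* *(b) $Nt_{b,k}(x)\in\mathbb Z$ whenever $x\in\operatorname{span}K$ and all forms of $I$ are integral at $x$.*
* *(c) $\sum s_{b,k}^+\le w$.*
* *(d) If $R$ is* pure, *meaning that $p$ is constant and the forms in the denominator span $X^*$, then all $s_{b,k}\ge1$ and $\sum s_{b,k}=w$.*

*Proof.* We use induction on $\dim X$. The case $X=0$ is trivial. Otherwise let $b$ be minimal with $x_b|_X\ne0$, and put $t=x_b|_X$. If $t=0$ on $\sigma$, replace $X$ by $X\cap\ker x_b$. So assume $t>0$ on $\sigma$.

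**Step 1: partial fractions.** This is the usual broken-circuit reduction (compare [BV]). Order $I$ and adjoin $t$ as a new smallest element. Let $S\subset I$ be the set of forms of $I$ present in the denominator.

If $\{t\}\cup S$ is dependent on $X$, choose a minimal dependent subset and let $c$ be its smallest element. Write $c=\sum\gamma_aa$ in terms of its other elements, which lie in $S$. Multiply the fraction by $1=\sum\gamma_aa/c$.

In each resulting term, one factor of the denominator has been replaced by a smaller one. So the process terminates. It preserves the degree of the denominator and its nonvanishing on $\sigma$. The span of the forms in the denominator does not shrink, because $a$ lies in the span of the other elements of the chosen subset.

We may thus assume that $\{t\}\cup S$ is independent. Extend $S$ to $J\subset I$ so that $\{t\}\cup J$ is a basis of $X^*$, and expand $p$ in this basis. This reduces us to

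$$R=t^{-e}R',\qquad R'=p'\Big/\prod_{a\in S}a^{s'_a},\qquad e^++\sum s'_a\le w,$$

where $e\in\mathbb Z$ and $p'$ is a polynomial in the forms of $J$. In the pure case $S=J$, $p'$ is constant, $e\ge1$ and $e+\sum s'_a=w$.

Let $v\in X$ satisfy $t(v)=1$ and $a(v)=0$ for all $a\in J$. Then $R'$ is invariant under translation along $v$. Lemma 1, applied to $x_b$, $J$ and equations of $X$, gives $Nv\in\mathbb Z^n$.

**Step 2: cutting along $v$.** For a cell $\tau\subset X$, let $\tau^\pm$ be the cell containing $y\pm\eta v$ for $y\in\tau$ and small $\eta>0$. It does not depend on $y$. With brackets denoting truth values, put

$$\alpha_\tau=[\tau^+=\sigma]-[\tau^-=\sigma],\qquad \beta_\tau=[\tau=\sigma]-[\tau^-=\sigma].$$

Suppose one of these numbers is nonzero. Then $\tau\subset\bar\sigma\subset\mathbb R^n_{\ge0}$. Some $l\in\mathcal L$ vanishes on $\tau$ but not at $v$, since otherwise $\tau^\pm=\tau$. Hence each line parallel to $v$ meets $\tau$ at most once.

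For $x\in X$, the step function $\psi(u)=\mathbf 1_\sigma(x+uv)$ vanishes for $u\ll0$. Therefore

$$\psi(0)=\sum_{u<0}\bigl(\psi(u^+)-\psi(u^-)\bigr)+\bigl(\psi(0)-\psi(0^-)\bigr),$$

where $\psi(u^\pm)$ are the one-sided limits. In other words,

$$\mathbf 1_\sigma=\sum_\tau\alpha_\tau\mathbf 1_{\tau+\mathbb R_{>0}v}+\sum_\tau\beta_\tau\mathbf 1_\tau.\tag{1}$$

**Step 3: induction.** Fix a cell $\tau$ occurring in (1), with $l$ as above, and put $Y=X\cap\ker l$. Then $X=Y\oplus\mathbb Rv$, and $J$ restricts to a basis of $Y^*$. The forms of $S$ vanish at $v$, so they have the same signs on $\tau$ as on $\sigma$. Induction therefore applies to $(Y,J,\tau,R')$. It writes $\mathbf 1_\tau R'$ as a combination of Chen terms, in which all blocks before $b$ are empty.

*The $\alpha$-term.* Let $\pi:X\to Y$ be the projection along $v$, and write $x=\lambda v+\pi x$. Then

$$(\mathbf 1_{\tau+\mathbb R_{>0}v}R)(x)=[\lambda>0]\;t(x)^{-e}\,(\mathbf 1_\tau R')(\pi x).$$

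In each Chen term of $\mathbf 1_\tau R'$, insert $v$ at the start of block $b$. The new first coordinate of that block is $\lambda+t(\pi x)=t(x)$. The other coordinates are the old ones composed with $\pi$. So we obtain Chen terms, and (a), (c), (d) hold.

For (b), suppose all forms of $I$ are integral at $x\in X$. Lemma 1 gives $Nt(x)\in\mathbb Z$. Also $a(\pi x)=a(x)\in\mathbb Z$ for all $a\in J$, so the inductive statement (b) applies to $\pi x$. This is why denominators do not accumulate.

*The $\beta$-term.* If $\beta_\tau\ne0$, then $\tau=\sigma$ or $\tau^-=\sigma$, so $t>0$ on $\tau$. Multiply the expression for $\mathbf 1_\tau R'$ by the function equal to $t^{-e}$ on $\{t>0\}$ and to zero elsewhere. Terms with empty block $b$ are supported on $\{t=0\}$ and disappear. In the other terms $t=t_{b,1}$, so $s_{b,1}$ is replaced by $s_{b,1}+e$. Properties (a)–(d) follow. ∎

For example, the procedure gives

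$$\frac{[x,y>0]}{xy(x+y)}=\frac{[x,y>0]}{x^2y}-\frac{[x>0,\ x+y>0]}{x^2(x+y)}+\frac{[x>x+y>0]}{x^2(x+y)}+\frac{[x>0,\ y=0]}{x^3}.$$

The first two terms have divergent sums. We therefore need a regularization that introduces no new constants.

## 3. Regularization

In this section $M$ is arbitrary. Let $f$ be a function of small $\delta>0$.

We say that $f$ has *type $(w,d)$* if, for every integer $J\ge0$,

$$f(\delta)=\sum_{j<J}\delta^jP_j(\log\delta)+O(\delta^{J-1/2}),\tag{2}$$

where the $P_j$ are polynomials with coefficients in $\mathcal Z_M^\le(w,d)$ and $P_j=0$ for $j\ll0$.

We say that $f$ has *pure type $(w,d)$* if, for some $\kappa>0$,

$$f(\delta)=\sum_{j=0}^wc_j\log^j\delta+O(\delta^\kappa),\qquad c_j\in\mathcal Z_M(w-j,d).$$

These expansions are unique. Types add under multiplication, as do pure types. If $f$ has a finite limit at $0$, that limit is the constant coefficient of its expansion.

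For $s\in\mathbb Z^d$ and $z\in\mu_M^d$, put

$$L_{s,z}(\delta)=\sum_{m_1>\dots>m_d>0}e^{-\delta m_1}\prod_kz_k^{m_k}m_k^{-s_k}.$$

We set $m_{d+1}=0$, and $L=1$ when $d=0$.

**Lemma 3.** *Let $w=\sum s_k^+$. Then $L_{s,z}$ has type $(w,d)$. If all $s_k\ge1$, it also has pure type $(w,d)$.*

*Proof.* We first obtain (2) with complex coefficients, by induction on $d$ and then on $s_1$.

(i) Suppose $s_k\le0$ for some $k\ge2$. There is a polynomial $Q$ over $\mathbb Q(\mu_M)$ with

$$z_k^mm^{-s_k}=z_k^{m+1}Q(m+1)-z_k^mQ(m).$$

The sum over $m_k$ telescopes. So $L_{s,z}$ is a $\mathbb Q(\mu_M)$-combination of series of depth $d-1$ with no larger $w$.

(ii) Suppose $s_1\le0$. Summing a geometric series gives

$$L_{s,z}=\Bigl(-\frac d{d\delta}\Bigr)^{-s_1}\left(\frac{z_1e^{-\delta}}{1-z_1e^{-\delta}}\,L_{(s_2,\dots,s_d),(z_1z_2,z_3,\dots,z_d)}\right).$$

The first factor has a Laurent expansion over $\mathbb Q(\mu_M)$. Differentiating the second factor only lowers its first index and changes its sign. So induction applies.

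(iii) Suppose all $s_k\ge1$. Then $-L_{s,z}'=L_{(s_1-1,s_2,\dots,s_d),z}$. Integrate the expansion of the right side. Apart from the constant of integration, the new coefficients are rational combinations of the old ones.

This proves (2) over $\mathbb C$.

Now let all $s_k\ge1$. If $(s_1,z_1)\ne(1,1)$, Abel's theorem and (2) give $L_{s,z}=\zeta(s;z)+O(\delta^{1/2})$. In general we use shuffle regularization [Ra]. The function $L_{s,z}$ is the iterated integral from $0$ to $e^{-\delta}$ of the word

$$\omega_0^{s_1-1}\omega_{z_1}\ \omega_0^{s_2-1}\omega_{z_1z_2}\cdots\omega_0^{s_d-1}\omega_{z_1\cdots z_d},\qquad \omega_0=\frac{du}u,\quad\omega_y=\frac{y\,du}{1-yu}.$$

This word is a shuffle polynomial in $\omega_1$. Its coefficients are rational combinations of words that neither begin with $\omega_1$ nor end with $\omega_0$. Shuffling preserves the number of occurrences of each letter. Hence

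$$L_{s,z}=\sum_j\bigl(-\log(1-e^{-\delta})\bigr)^jL_j,$$

where $L_j$ is a rational combination of series of the convergent kind, of weight $w-j$ and depth at most $d$. Since $\log(1-e^{-\delta})=\log\delta+O(\delta)$, this proves the assertion on pure type.

In particular the constant of integration in (iii) lies in $\mathcal Z_M(w,d)$. Repeating the induction now shows that all coefficients in (2) lie in $\mathcal Z_M^\le(w,d)$. ∎

**Lemma 4.** *Let $b\ge1$ be an integer and $\eta_1,\dots,\eta_d\in\varepsilon\mathbb Q[\varepsilon]$. Both conclusions of Lemma 3 hold, in the variable $\varepsilon$, for*

$$G(\varepsilon)=\sum_{m_1>\dots>m_d>0}\exp\Bigl(-\varepsilon^b\sum_k(1+\eta_k)(m_k-m_{k+1})\Bigr)\prod_kz_k^{m_k}m_k^{-s_k}.$$

*Proof.* Put $\delta=\varepsilon^b$ and $E=\sum\eta_k(m_k-m_{k+1})$. Then $|E|\le c\varepsilon m_1$ for a constant $c$. For $c\varepsilon\le1/4$, Taylor's formula gives

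$$e^{-\delta m_1}\Bigl|e^{-\delta E}-\sum_{j<J}\frac{(-\delta E)^j}{j!}\Bigr|\le(c\varepsilon\delta m_1)^Je^{-3\delta m_1/4}\le C_J\,\varepsilon^Je^{-\delta m_1/2}.$$

The Taylor terms contribute a $\mathbb Q[\varepsilon]$-combination of series $L_{s',z}(\varepsilon^b)$ with all $s'_k\le s_k$. Such a combination has type $(w,d)$. The total error is at most $C_J\varepsilon^JL_{s,\mathbf 1}(\varepsilon^b/2)$. This is $O(\varepsilon^{J-J_0})$ with $J_0$ independent of $J$. So $G$ has type $(w,d)$.

If all $s_k\ge1$, the choice $J=1$ gives $G=L_{s,z}(\varepsilon^b)+O(\varepsilon|\log\varepsilon|^w)$, which has pure type $(w,d)$. ∎

## 4. Proof of Theorem A

**Proposition 5.** *Take the data of Theorem A, without assuming convergence. At level $M=qN^2$, the function*

$$Z(\varepsilon)=\sum_{x\in C\cap\mathbb Z^n}\chi(x)R(x)\,e^{-Nh(x)},\qquad h(x)=\varepsilon x_1+\varepsilon^2x_2+\dots+\varepsilon^nx_n,$$

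*has type $(w,d)$. Under the hypothesis of part 2, it has pure type $(w,d)$.*

*Proof.* Apply Proposition 2 to each cell $\sigma\subset C$, with $X=\operatorname{span}\sigma$ and $I=\mathcal L$. Consider one resulting Chen term, with cone $K$ of dimension $d'\le d$. We have

$$h(v_{b,k})=\varepsilon^b(1+\eta_{b,k}),\qquad \eta_{b,k}\in\varepsilon\mathbb Q[\varepsilon].$$

So its damped sum converges absolutely for small $\varepsilon$, even if $K$ leaves the positive orthant.

Use the coordinates $m_{b,k}=Nt_{b,k}$. By (b), they identify $\mathbb Z^n\cap\operatorname{span}K$ with a lattice $\Gamma\subset\mathbb Z^{d'}$. By (a), $\Gamma$ contains the image of $Nv_{b,k}$. This image has entry $N^2$ in positions $(b,1),\dots,(b,k)$ and zero elsewhere. Thus

$$N^2\mathbb Z^{d'}\subset\Gamma\subset\mathbb Z^{d'}.$$

The function $\chi\mathbf 1_\Gamma$ is the average of the characters of $\mathbb Z^{d'}$ extending $\chi|_\Gamma$. All of these take values in $\mu_{qN^2}$. Moreover

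$$Nh(x)=\sum_b\varepsilon^b\sum_k(1+\eta_{b,k})(m_{b,k}-m_{b,k+1}).$$

For each character, the damped sum therefore factors over the blocks into series of the form in Lemma 4. Properties (c) and (d) finish the proof. ∎

If $Z$ converges absolutely, then $Z(\varepsilon)\to Z$ by dominated convergence. This proves Theorem A at level $qN^2$ for every $N$.

For odd $N$ we lower the level by rescaling. The first half of the next proof is the classical argument for unique representability of binary matroids.

**Lemma 6.** *If $N$ is odd, then $A=PUW$, where $U$ is totally unimodular, $P$ is a positive rational diagonal matrix, and $W$ is a diagonal matrix whose entries $w_j$ are positive divisors of $N$.*

*Proof.* All nonzero minors of $A$ are odd. Form the bipartite graph on the rows and columns whose edges are the nonzero entries. Rescale rows and columns by positive rational $2$-adic units so that the entries on a spanning forest become $\pm1$. Call the result $U$. Its nonzero minors are $2$-adic units.

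Suppose some nonzero entry $u$ of $U$ is not $\pm1$. Choose one whose endpoints are closest in the subgraph of $\pm1$ entries. Together with a shortest path in that subgraph, it forms a chordless cycle. The corresponding minor is $\pm1\pm u$. This is not a $2$-adic unit, so it vanishes, a contradiction.

Thus $U$ has entries $0,\pm1$ and has no minor equal to $\pm2$. Such a matrix is totally unimodular [Sch, Theorem 19.3].

Write $A=PUW$. Adjusting $P$, we may assume that on each connected component of the graph the $w_j$ are positive integers with greatest common divisor $1$.

Let $j,j'$ be columns in one component, and take a shortest path between them. The submatrix on this path is bidiagonal. So there is a unique vector $x$, supported on the columns of the path, with $x_j=1$ and killed by the rows of the path. It satisfies $x_{j'}=\pm w_j/w_{j'}$. Lemma 1 gives $w_{j'}\mid Nw_j$. Taking the greatest common divisor over $j$ gives $w_{j'}\mid N$. ∎

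Let $N$ be odd and substitute $y=Wx$. Cells for $A$ become cells for $U$, and the hypotheses on $R$ are preserved. The summation lattice becomes $W\mathbb Z^n$, which contains $N\mathbb Z^n$. The character $\chi$ on this lattice, extended by zero, is an average of characters $\mathbb Z^n\to\mu_{qN}$.

Since $N(U)=1$, Proposition 5 applies to each of these characters at level $qN$. The average of the damped sums is a damped version of the original series, so it tends to $Z$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Put $\Bbbk=\mathbb Q(\mu_N)\subset\mathbb C$ and $\mathcal O=\mathbb Z[\mu_N,1/N]$. We use two facts from [DG, §1].

* **(M1)** The triangulated category of motives over $\Bbbk$ generated by the Tate objects has a $t$-structure compatible with realizations. Its heart is the category of mixed Tate motives over $\Bbbk$.
* **(M2)** A mixed Tate motive is unramified at a prime $\mathfrak p$ if and only if its $\ell$-adic realization is unramified at $\mathfrak p$, where $\mathfrak p\nmid\ell$ [DG, Proposition 1.8]. Mixed Tate motives over $\mathcal O$ are those unramified at all $\mathfrak p\nmid N$.

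Call a smooth projective $\Bbbk$-scheme *Tate* if its motive lies in the triangulated category of (M1).

**Step 1: the integral.** Let $c_1,\dots,c_n$ be the columns of $A$. They are nonzero because $\zeta(A)$ converges. As in [Te], expanding geometric series gives the absolutely convergent integral

$$\zeta(A)=\int_\Omega\omega,\qquad\Omega=(0,1)^r,\qquad\omega=\prod_{j=1}^n\frac{y^{c_j}}{1-y^{c_j}}\ \frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_r}{y_r}.$$

Let $\mathcal C=\{e_1,\dots,e_r,c_1,\dots,c_n\}\subset\mathbb Z^r$. Let $T=\mathbb G_m^r$ over $\mathcal O$, and let $T^\circ$ be the complement of the hypersurfaces $y^c=1$ for $c\in\mathcal C$. Then $\omega$ is regular on $T^\circ$, and $\Omega$ is a connected component of $T^\circ(\mathbb R)$.

For $S\subset\mathcal C$ put $\hat S=\mathbb QS\cap\mathbb Z^r$. We claim that

$$N\hat S\subset\mathbb ZS.\tag{3}$$

Take a maximal independent subset $S'\subset S$ and extend it to a basis $S''\subset\mathcal C$ of $\mathbb Q^r$. The group $\mathbb Z^r/\mathbb ZS''$ is the cokernel of a nonsingular square submatrix of $A$, so it is killed by $N$. Hence $N\hat S\subset\mathbb ZS''\cap\mathbb QS'=\mathbb ZS'$.

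**Step 2: a toric compactification.** Choose a smooth projective fan refining the fan cut out by the hyperplanes $c^\perp$, $c\in\mathcal C$. Let $X_0$ be its toric scheme over $\mathcal O$. On each affine chart, $y^c$ or $y^{-c}$ is regular. So the equation $y^c=1$ defines a closed subscheme $H_c\subset X_0$. Put $H_S=\bigcap_{c\in S}H_c$, with $H_\emptyset=X_0$.

The chart of a cone $\rho$ is $\mathbb A^{\dim\rho}\times T_\rho$, where $T_\rho$ is the torus with character lattice $\rho^\perp\cap\mathbb Z^r$. If $S\not\subset\rho^\perp$, then $H_S$ misses the orbit $\{0\}\times T_\rho$. If $S\subset\rho^\perp$, then in this chart

$$H_S=\mathbb A^{\dim\rho}\times\operatorname{Spec}\mathcal O\bigl[(\rho^\perp\cap\mathbb Z^r)/\mathbb ZS\bigr].$$

The group in brackets has torsion subgroup $\hat S/\mathbb ZS$. By (3) and the definition of $\mathcal O$, the second factor is a disjoint union of split tori.

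Consequently $H_S$ is smooth over $\mathcal O$ and transverse to the toric boundary. Each of its connected components is the closure of a translate of a subtorus, and is stratified by split tori.

**Step 3: normal crossings.** Consider triples $(X,D,\mathcal G)$ of the following kind. The scheme $X$ is smooth and projective over $\mathcal O$. The divisor $D=\bigcup D_i$ has relative simple normal crossings, with strata $D_I=\bigcap_{i\in I}D_i$. The set $\mathcal G$ is a finite set of connected closed subschemes, smooth over $\mathcal O$, with $X\in\mathcal G$. We require:

1. The scheme-theoretic intersection of two members of $\mathcal G$ is a disjoint union of members.
2. For $F\in\mathcal G$, each $F\cap D_I$ is empty or smooth over $\mathcal O$ of codimension $|I|$ in $F$.
3. The generic fibre of each $F\cap D_I$ is Tate.

By Step 2 and the localization triangles, $X_0$ with its toric boundary and the components of all the $H_S$ is such a triple.

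If $\mathcal G\ne\{X\}$, choose a minimal member $Y$. By condition 1, every other member contains $Y$ or is disjoint from it. Blow up $Y$, add the exceptional divisor $E$ to the pullback of $D$, and replace $\mathcal G$ by the strict transforms $F'$ of its members $F\ne Y$. If $Y$ is a divisor, this just moves $Y$ from $\mathcal G$ to $D$.

We check the three conditions. Let $F,G\in\mathcal G$ contain $Y$. Since $Y$, $F$, $G$ and $F\cap G$ are smooth, there are étale local coordinates in which all of them are coordinate subspaces. By condition 2, the $D_i$ can be taken to be further coordinate hyperplanes, using coordinates not involved in $Y$.

In the standard charts of the blow-up, $F'\cap G'$ is then the strict transform of $F\cap G$, a component equal to $Y$ having empty transform. The intersections of $F'$ with the new strata are

$$\mathrm{Bl}_{Y\cap D_I}(F\cap D_I)\qquad\text{and}\qquad\mathbb P(\mathcal N_{Y/F})|_{Y\cap D_I}.$$

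They are smooth of the required codimension. They are Tate by the blow-up and projective bundle formulas. Members disjoint from $Y$ are unchanged. So we again have a triple of the required kind.

Each step lowers $|\mathcal G|$ and does not change the complement of $D\cup\bigcup_{F\ne X}F$. We end with a smooth projective $X/\mathcal O$ and a relative simple normal crossings divisor $D$. They satisfy $X\setminus D=T^\circ$, and all strata, including $X$ itself, have Tate generic fibre.

**Step 4: the poles avoid the domain.** A component of $H_S$ containing $1\in T$ is the closure of a subtorus, so it is defined over $\mathbb Q$. On any other component, some $y^c$ with $c\in\hat S$ equals a root of unity different from $1$. By Step 2 this function is regular near that component. It is positive on $\Omega$, so the component misses the closure of $\Omega$ in $X_0(\mathbb C)$.

Thus, near the closure $\bar\Omega$ of $\Omega$ in $X(\mathbb C)$, all the blow-ups and divisors $D_i$ are defined over $\mathbb Q$, and $\bar\Omega$ consists of real points.

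At a point of $\bar\Omega$, choose real analytic coordinates with $D=\{u_1\cdots u_j=0\}$. Since $\Omega$ is a component of $T^\circ(\mathbb R)$, it is locally a nonempty union of orthants in $u_1,\dots,u_j$. A meromorphic form with a pole along $u_i=0$ is not absolutely integrable on such an orthant. So $\omega$ has no pole along any component of $D$ meeting $\bar\Omega$.

**Step 5: the motive.** Let $D^\infty$ be the union of the components of $D$ along which $\omega$ has a pole, and let $D^0$ be the union of the others. The compact semialgebraic set $\bar\Omega$ avoids $D^\infty$ and has boundary in $D^0$. So $\omega$ and $\bar\Omega$ define a de Rham class and a Betti homology class for

$$H=H^r\bigl(X_\Bbbk\setminus D^\infty,\ D^0_\Bbbk\setminus D^\infty\bigr),$$

and their pairing is $\zeta(A)$.

The Mayer–Vietoris and Gysin triangles build the motive of this pair from Tate twists of the strata. By (M1), $H$ is a mixed Tate motive over $\Bbbk$. As relative cohomology of degree $r$, it has weights in $[0,2r]$.

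Finally, $X$ is smooth and proper over $\mathcal O$ and $D$ has relative normal crossings. So the $\ell$-adic realization of $H$ is unramified at all $\mathfrak p\nmid N\ell$. By (M2), $H$ is a mixed Tate motive over $\mathcal O$. ∎

## 6. Consequences

**Proof of Corollary C.** Since $N\mid\Delta$, Theorem B gives (C1). Theorem A with $q=1$ gives (C3), the assertion for odd $\Delta$, and the bound $N^2$.

Now let $N>1$ be a power of $2$. Deligne [De] (for $N=2,4,8$) and Hirose [Hi] (in general) proved that the effective motivic periods of mixed Tate motives over $\mathbb Z[\mu_N,1/N]$ are spanned by motivic iterated integrals on $\mathbb P^1\setminus\{0,\mu_N,\infty\}$. By Theorem B, $\zeta(A)$ is therefore a $\mathbb Q(\mu_N)[2\pi i]$-combination of MZVs of level $N$.

It remains to remove $2\pi i$. For $N\ge4$, use $2\pi i=4(\zeta(1;i)-\zeta(1;-i))$. For $N=2$, take real parts and use $(2\pi i)^2=-24\zeta(2)$. ∎

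In the unimodular case we obtain an equality of spans in each weight and depth.

**Corollary D.** *Let $w,d\ge1$. Consider nonnegative totally unimodular matrices $A$ of full column rank, with $w$ rows and at most $d$ columns. Their convergent values $\zeta(A)$ span exactly $\mathcal Z_1(w,d)$ over $\mathbb Q$.*

*Proof.* One inclusion is part 2 of Theorem A. Conversely, an ordinary MZV of depth $e\le d$ equals $\zeta(A)$ for the matrix with rows $x_k+\dots+x_e$, each repeated $s_k$ times. This matrix is totally unimodular and has rank $e$. ∎

The next statement extends Zhao's result for $\mathfrak{so}(5)$ [Zh] to all ranks.

**Corollary E.** *For a root system of type $B_n$, $C_n$ or $D_n$, every convergent sum*

$$\sum_{\lambda\text{ strictly dominant}}\ \prod_{\alpha>0}\langle\alpha^\vee,\lambda\rangle^{-s_\alpha},\qquad s_\alpha\in\mathbb Z_{\ge0},$$

*over the weight lattice is a rational combination of MZVs of level $2$.*

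*Proof.* With the simple coroots as coordinates, the sum is a Shintani zeta value. In the usual Euclidean coordinates, the coroots are among $\pm\lambda_i\pm\lambda_j$, $\pm\lambda_i$ and $\pm2\lambda_i$.

Suppose $n$ independent coroots are integral at a point $\lambda$. Regard them as edges and loops on the vertices $1,\dots,n$. Each connected component has as many edges as vertices, so it contains a loop or a cycle. By independence, a signed sum along this loop or cycle equals $\lambda_i$ or $2\lambda_i$ for some $i$. Following edges gives $2\lambda_j\in\mathbb Z$ for all $j$.

Hence all coroots are integral at $2\lambda$, and $N\mid2$ by Lemma 1. Apply Corollary C, whose proof gives rational coefficients when $N\mid 2$. ∎

The divergent case of Proposition 5 also has an application. For the dilogarithm it is reflected in the functional equations of the Herglotz function [RZ]. Particular arguments in higher weight appear in [Au].

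**Corollary F.** *Let $a_1,\dots,a_k$ be rational numbers, each either zero or outside $[0,1]$, with $a_1\ne0$. Then*

$$\mathcal I=\int_{0<u_1<\dots<u_k<1}\ \prod_{i=1}^k\frac{du_i}{u_i-a_i}$$

*is a rational combination of cyclotomic MZVs of weight $k$. In particular, this holds for every multiple polylogarithm of weight $k$ at rational arguments in the open unit polydisc.*

*Proof.* Use coordinates $(t,y_1,\dots,y_k)$ and take

$$C=\{0<y_1<\dots<y_k<t\},\qquad R=\frac1{t\prod_i(y_i-a_it)}.$$

Let the rows of $A$ be the forms defining $C$ together with integral multiples of the $y_i-a_it$. By Proposition 5, $Z(\varepsilon)$ has pure type $(k+1,k+1)$ at level $N(A)^2$.

For a fixed integer $t$, the sum of $tR$ over $y$ is a Riemann sum for $\mathcal I$. The associated step function, obtained by rounding each $tu_i$ up, is bounded by a constant times the absolute value of the integrand. So these sums tend to $\mathcal I$ as $t\to\infty$.

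On $C$ the function $R$ has constant sign, and $h=\varepsilon t(1+O(\varepsilon))$ uniformly. Hence $Z(\varepsilon)\sim\mathcal I\log(1/\varepsilon)$. Comparing coefficients of $\log\varepsilon$ gives $\mathcal I\in\mathcal Z_{N(A)^2}(k,k+1)$. ∎
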